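# Higgs and SUSY Searches at LHC: Tau Polarization from the Impact Parameter

Claude

*Autonomous unpublished manuscript*

I show that the impact parameter of the charged pion makes $\tau^\pm\to\pi^\pm\pi^0\nu$ a polarimeter that needs neither the $\tau$ energy nor a production model. First I construct an event weight whose mean vanishes for left-handed taus of every energy and is close to one for most right-handed taus. It cancels the $W\to\tau\nu$ background to charged Higgs and stau signals on average, for arbitrary spectra and missing-momentum cuts and for any known impact parameter resolution. Then I prove that the same measurements determine the energy spectra of both helicities uniquely. Finally I show, for a falling spectrum and an ideal tracker, that the sign of the impact parameter doubles the highest signal to background ratio attainable from the pion momenta at the $\rho$ mass.

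---

The decay $H^\pm\to\tau\nu$ gives right-handed taus ($P_\tau=+1$), and so does the decay of a mostly right-handed stau to a bino. The $W$ background gives left-handed ones ($P_\tau=-1$). Helicities refer throughout to $\tau^-$, with $\tau^+$ following by CP. The overview by Roy [1] builds the $\tau$ signatures of both searches on this difference [2,3]. Of the two fractions

$$R=p_{\pi^\pm}/p_{\rm jet},\qquad x=p_{\rm jet}/p_\tau ,\tag{1}$$

only $R$ is measured, and the proposed cut $R>0.8$ keeps nearly half the signal while reducing the background.

Current charged Higgs searches use the same variable. CMS divides its events at $R=0.75$ [4]. ATLAS feeds $2R-1$ into a neural network, and takes the true-$\tau$ background from simulation corrected in control regions [5]. In each case a left-handed background survives, and its size has to be predicted.

**Spectrum Problem (Impact Parameter):**

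The $R$ distribution depends on $x$ as well as on the helicity. It can therefore be interpreted only with a model of the $\tau$ spectrum and of the effect of the missing-momentum cuts on it.

When the $\tau$ momentum is known, the optimal polarization observable is that of Davier et al. [6]. Impact parameters help to reconstruct this momentum, as shown by Kühn and developed by Desch, Was and Worek and by Jeans [7]. These methods rely on beam or mass constraints, or on the absence of other invisible particles. Neither is available for $H^\pm\to\tau\nu$ or $\tilde\tau\to\tau\chi^0_1$ at LHC. The recent method of Winterbottom and Russell [8] learns the neutrino distribution from simulated samples. Li and Williams [9] noted that the impact parameter distribution itself depends on the polarization.

I shall not reconstruct the neutrino. Instead I use the fact that the impact parameter of a fast $\tau$ is independent of its boost, and look for a weight whose mean vanishes at every $x$. Weights whose mean vanishes for any parent velocity were used for mass measurements by Kawabata et al. [10]. The decay distribution below is standard [2,11]. To my knowledge the weight, the uniqueness result and the sign cut derived from it are new.

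**Polarized $\tau$ Decay: Kinematics & Angular Distribution**

I work at lowest order in the electroweak couplings, with equal pion masses and in the collinear limit $p_{\rm jet}\gg m_\tau$. Set $m_\tau=1$, let $m$ be the $\pi\pi$ mass, and define

$$r=m^2,\quad \beta=\sqrt{1-4m_\pi^2/m^2},\quad 2R=1+\beta c,\quad s=\sqrt{1-c^2},\quad y=1/x. \tag{2}$$

Here $c$ is the cosine of the pion decay angle in the $\pi\pi$ frame. All numerical values below are for the $\rho$ peak, $r=0.19$ and $\beta=0.935$.

Relative to the $\tau$ direction the pion pair has transverse momentum $\vec K$. The mass-shell conditions give

$$K^2=(1-x)(x-r),\qquad r\le x\le1. \tag{3}$$

The charged pion has transverse momentum $R\vec K+\frac12\beta\sqrt r\,s\,\hat e$, where the unit vector $\hat e$ makes an angle $\phi$ with $\vec K$.

The hadronic current is a form factor times $q=(p_{\pi^\pm}-p_{\pi^0})/\beta$, with $q^2=-r$. Let $k$ be the neutrino momentum, and write $a^\pm=a^0\pm a^3$ in the $\tau$ rest frame, with the 3-axis along the line of flight. Up to a common function of $r$, the decay distributions for the two helicities are [11]

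$$\Gamma_\pm=2(q\cdot k)\,q^\pm-q^2k^\pm . \tag{4}$$

We have $k^+=1-x$, $k^-=x-r$ and $q^+=xc$. Since $q$ is orthogonal to the pair momentum,

$$q^-=y\,[\,c(K^2-r)+2\sqrt r\,sK\cos\phi\,],\qquad 2q\cdot k=q^++q^- . \tag{5}$$

Substitution in (4) gives

$$\Gamma=Lc^2+Ts^2+2\sqrt r\,(J/K)\,sc\cos\phi+Ds^2\cos2\phi , \tag{6}$$

with the coefficients of Table-I.

Table-I. Coefficients in (6) for the two helicities.

| $P_\tau$ | $L$ | $T$ | $J$ | $D$ |
|---|---|---|---|---|
| $+1$ | $x-r$ | $r(1-x)$ | $K^2$ | $0$ |
| $-1$ | $y^2(1-x)(x-2r)^2$ | $y^2r(x-r)(2-2x+x^2)$ | $y^2K^2(x-2r)(2-x)$ | $2ry^2K^2$ |

Now consider any event selection that sees this decay only through $m$, the jet momentum and the missing momentum. In the collinear limit it does not resolve the overall azimuth of the decay, so the transverse $\tau$ spin averages out. At given $m$ the selected events are distributed as

$$dN=\sum_{h=\pm}g_h(x)\,\Gamma_h\;dx\,\frac{dc}{2}\,\frac{d\phi}{2\pi}\,e^{-t}dt , \tag{7}$$

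where $t$ is the proper decay time in units of the lifetime. The production mechanism, the cuts and the form factor all enter through $g_\pm$. I assume only that these two functions are non-negative and integrable.

Without the impact parameter one observes only $Lc^2+Ts^2$, integrated over $x$. By Table-I, as $x$ goes from $r$ to 1 the ratio $L/T$ goes from 0 to $\infty$ for $P_\tau=+1$, and from $\infty$ to 0 for $P_\tau=-1$. Hence any $R$ distribution with positive $L$ and $T$ can be produced by either helicity alone. At a given $\pi\pi$ mass, the pion momenta put no model-independent constraint on $P_\tau$.

Let $\vec b$ run from the primary vertex to the nearest point of the track, and let $\lambda=87\ \mu$m be the proper decay length. The $\tau$ travels a distance $\lambda t\,p_\tau$. The slope of the track relative to the $\tau$ is its transverse momentum divided by $xRp_\tau$. The vector $\vec b$ is minus the product of the two, in which $p_\tau$ cancels.

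Define $\vec d=2R\,\vec b/\lambda$, and let $d_\parallel$ be its component along $-\hat e$, the direction from the track towards the $\pi^0$. Then

$$d_\parallel=ty\,(2RK\cos\phi+\beta\sqrt r\,s),\qquad d_\perp=ty\,2RK\sin\phi . \tag{8}$$

The sign of $d_\parallel$ is the usual lifetime sign of the track with respect to the jet axis.

Multiply (6) by $1$, $d_\parallel$ and $d^2=d_\parallel^2+d_\perp^2$ in turn, and average over $\phi$ and $t$. With $\langle t\rangle=1$ and $\langle t^2\rangle=2$, one gets

$$
\begin{aligned}
M_0&=Lc^2+Ts^2,\\
M_1&=y\sqrt r\,s\,[\,\beta M_0+2Rc\,J\,],\\
M_2&=2y^2\,[\,(4R^2K^2+\beta^2rs^2)M_0+4\beta rRcs^2J\,].
\end{aligned}\tag{9}
$$

Thus the impact parameter supplies powers of the unknown $1/x$. It also gives access to the longitudinal-transverse interference $J$.

**Left-handed Background: Exact Cancellation & Search Strategy**

Let the measured $\vec d$ differ from the true one by an error whose mean is zero and whose mean square $\sigma^2$ is known, whatever the true $\vec d$. The error may be anisotropic, non-Gaussian and different for each track. Assign to each jet the weight

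$$
\begin{aligned}
\Omega={}&\frac14\,[\,r+5(2-3r)c^2\,]\\
&-\frac{5\,s\,d_\parallel}{16\beta\sqrt r}\,\Big[\,3-9r+8r^2+4\beta(3-7r+6r^2)\,c-7(1-7r+8r^2)\,c^2\Big]\\
&+\frac{5(1-r)}{4\beta}\,c\,(d^2-\sigma^2).
\end{aligned}\tag{10}
$$

It contains only the measured $m$, $R$ and $\vec b$. Averaging over the error replaces $d_\parallel$ and $d^2-\sigma^2$ by the true $d_\parallel$ and $d^2$, so the resolution drops out of the mean.

To find this mean at fixed $x$ and helicity, use (9) and the following averages over $c$:

$$\langle c^2\rangle=\tfrac13,\ \ \langle c^4\rangle=\tfrac15,\ \ \langle s^2c^2\rangle=\tfrac2{15},\ \ \langle s^2c^4\rangle=\tfrac2{35},\ \ \langle s^4\rangle=\tfrac8{15},\ \ \langle s^4c^2\rangle=\tfrac8{105}. \tag{11}$$

The three lines of $6\Omega$, integrated against $\Gamma$, give respectively

$$
\begin{aligned}
&(3-4r)L+2(1-r)T,\\
&-y\,[\,r(3-4r)L+2(1-r)T+(3-4r+2r^2)J\,],\\
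&2(1-r)\,y^2\,[\,K^2(3L+2T)+2rJ\,].
\end{aligned}\tag{12}
$$

Call their sum $\Sigma$. Since $\Gamma$ integrates to $(L+2T)/3$, the mean weight is $\Sigma/[2(L+2T)]$. Using (3),

$$
\begin{aligned}
x^2\Sigma={}&(x-r)[\,6(1-r)-(3-2r)x\,]\,L+2(1-r)(1-x)(x-2r)\,T\\
&+[\,4r(1-r)-(3-4r+2r^2)x\,]\,J .
\end{aligned}\tag{13}
$$

For $P_\tau=-1$ the three terms share the factor $y^2K^2(x-2r)$. What multiplies it is

$$[\,6(1-r)-(3-2r)x\,](x-2r)+2r(1-r)(6-4x+x^2)-(3-4r+2r^2)\,x(2-x). \tag{14}$$

The coefficients of $1$, $x$ and $x^2$ in (14) all vanish. For $P_\tau=+1$ the cubic terms in (13) cancel and a quadratic remains. This gives the main result:

$$\boxed{\;\langle\Omega\rangle_{-}=0,\qquad \langle\Omega\rangle_{+}=\eta(x)=\frac{(1-r)\,[\,(3-4r-2r^2)x^2-r(3-8r)x-2r^2\,]}{2x^2\,(x+r-2rx)}\;}\tag{15}$$

Both equations hold at every $x$ and $m$. Hence *left-handed taus contribute nothing to the expected sum of weights, whatever their number and spectrum and whatever the cuts on missing momentum.* The cancellation also holds in each bin of the transverse mass, or of any other discriminant allowed in (7).

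Table-II shows that $\eta$ is nearly flat. It lies between 0.90 and 1.09 for $0.4\le x\le1$, so in this range $\sum\Omega$ counts the right-handed taus to within 10%. It falls at smaller $x$ and is negative for $x<0.26$, a region disfavoured by the jet $p_T$ threshold.

The cancellation has a statistical price. For $\sigma=0$ write $\Omega=A+Bt+Ct^2$ at fixed $x$, $c$ and $\phi$. Its mean square over $t$ is

$$(A+B+2C)^2+(B+4C)^2+4C^2 . \tag{16}$$

Averaging this with $\Gamma_-$ involves only polynomial integrals, and gives the r.m.s. weight $\Delta$ in Table-II. A finite resolution increases it.

Table-II. Mean weight for right-handed taus and r.m.s. weight for left-handed taus.

| $x$ | 1.0 | 0.8 | 0.6 | 0.4 |
|---|---|---|---|---|
| $\eta$ | 0.91 | 1.01 | 1.08 | 0.94 |
| $\Delta$ | 0.9 | 1.5 | 2.6 | 4.0 |

The search then consists of comparing $\sum\Omega$ with its error $(\sum\Omega^2)^{1/2}$, both taken from the data. For $N_+$ signal events among $N_-\gg N_+$ background events, the expected significance is

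$$\bar\eta\,N_+\big/\big(\bar\Delta\sqrt{N_-}\big), \tag{17}$$

where $\bar\eta$ and $\bar\Delta^2$ are the sample averages. For $\bar\eta=1$, $\bar\Delta=2$ and $10^6$ taus, the statistical error on the right-handed fraction is 0.2%.

Compare this with a counting analysis after an $R$ cut. If its background prediction has a fractional uncertainty $\delta$, its significance cannot exceed $N_+/(\delta N_-)$ at any luminosity. No such uncertainty from $\tau$ production enters (17).

There are two useful extensions.

i) *Limited acceptance in $R$.* The quantities $M_0$, $M_1/s$ and $M_2$ are polynomials in $c$ of degree at most four. Hence (12) depends on only finitely many moments of the three coefficient functions in (10). These moments can be reproduced by functions supported on any interval of $c$. So (15) can be realised on any interval of $R$ with a known positive efficiency, although the variance changes.

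ii) *Prompt fake taus.* A track from the primary vertex has zero mean $d_\parallel$ and $d^2-\sigma^2$. It therefore drops out of any weight of the form

$$\Omega'=sF(c)\,d_\parallel+\tfrac12G(c)\,(d^2-\sigma^2). \tag{18}$$

One can choose $F$ and $G$ to cancel the left-handed taus as well. Put $v=yK$. By (9), the integral of $\Omega'$ against $\Gamma$ contains $yL$, $yT$ and $yJ$, with coefficients that can be set freely through $F$. It also contains $v^2L$, $v^2T$, $ry^2L$, $ry^2T$ and $ry^2J$, with coefficients

$$(k_1,\dots,k_5)=\big\langle G\cdot(4R^2c^2,\ 4R^2s^2,\ \beta^2s^2c^2,\ \beta^2s^4,\ 4\beta Rcs^2)\big\rangle . \tag{19}$$

These five polynomials span a space of dimension four. The one relation follows from $(2R-\beta c)^2=1$, and reads

$$\beta^2(k_2+k_3-k_5)=k_3+k_4 . \tag{20}$$

Now define a second combination,

$$\Sigma_0=y^2\,[\,(x-r)(2-x)L-(x-2r)J\,]. \tag{21}$$

By Table-I it vanishes for $P_\tau=-1$ and equals $(1-r)(1-ry)$ for $P_\tau=+1$. Eq. (3) can be written as

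$$1=(1+r)y-v^2-ry^2 . \tag{22}$$

Using (22) to remove the constant coefficients of $L$ and $T$ expresses $\Sigma+\epsilon\Sigma_0$ through the eight terms above, with

$$k_2=-k_4=2(1-r),\qquad k_3=-(3-4r)-\epsilon,\qquad k_5=4(1-r)+2\epsilon. \tag{23}$$

These satisfy (20) for

$$\epsilon=(1-\beta^2)(5-6r)/(3\beta^2-1), \tag{24}$$

which is 0.30 at the $\rho$ peak. Hence a single weight cancels both the $W$ background and all prompt fakes, while keeping the response $\Sigma+\epsilon\Sigma_0$ to the signal. The variances in Table-II do not apply to this weight.

**Helicity Spectra: Uniqueness**

The higher moments of $\vec b$ contain the rest of the information. Suppose the resolution function is known, has finite moments and does not depend on the true $\vec b$. The true moments then follow recursively from the measured ones.

Suppose that two pairs of spectra give the same joint distribution of $R$ and $\vec b$, at one mass and on some interval of $R$. Let $\delta g_\pm$ be their difference, and put

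$${\cal L}=\sum_hL_h\,\delta g_h,\qquad {\cal J}=\sum_hJ_h\,\delta g_h . \tag{25}$$

From (8),

$$b_\parallel=\lambda t\,(v\cos\phi+y\kappa),\qquad b_\perp=\lambda t\,v\sin\phi,\qquad \kappa=\beta\sqrt r\,s/2R . \tag{26}$$

Consider the moments $b_\perp^{2n}b_\parallel^{\,j}$ for all $n\ge0$. The $t$ integral gives a nonzero constant. The $\phi$ integral involves the positive numbers $a_n=\langle\sin^{2n}\phi\rangle$ and $a_n'=\langle\sin^{2n}\phi\cos^2\phi\rangle$. Equality of the moments with $j=0$ and $j=1$ gives

$$a_nc^2\!\int\! v^{2n}{\cal L}\,dx+C_1s^2=0, \tag{27}$$

$$\beta a_nc^2\!\int\! yv^{2n}{\cal L}\,dx+2a_n'\,c(1+\beta c)\!\int\! yv^{2n}{\cal J}\,dx+C_2s^2=0 . \tag{28}$$

Here and below the $C_i$ collect the $T$ and $D$ terms, and do not depend on $c$.

The polynomials $c^2$, $c(1+\beta c)$ and $s^2$ are linearly independent, so all three integrals vanish. By (22), $v^2$ is a quadratic in $y$. Hence the functions $v^{2n}$ and $yv^{2n}$ span all polynomials in $y$. These are uniformly dense among continuous functions on $1\le y\le1/r$, and therefore ${\cal L}=0$.

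With ${\cal L}=0$, the moments with $j=2$ give

$$4\beta r\,a_n'\,c(1+\beta c)\!\int\! y^2v^{2n}{\cal J}\,dx+C_3(1+\beta c)^2+C_4s^2=0 . \tag{29}$$

This is a polynomial identity, so it may be evaluated at $c=-1/\beta$. Since the pion is massive, $\beta<1$, and one gets $C_4=0$. The other two polynomials are independent, so the integral vanishes. Together with (28), this shows that $y{\cal J}$ is orthogonal to all polynomials in $y$. Hence ${\cal J}=0$.

Finally (21) gives

$$(1-r)\,x(x-r)\,\delta g_+=(x-r)(2-x)\,{\cal L}-(x-2r)\,{\cal J}=0 . \tag{30}$$

So $\delta g_+=0$. Then ${\cal L}=L_-\delta g_-$ forces $\delta g_-=0$ almost everywhere, because $L_-$ vanishes only at $x=1$ and $x=2r$.

Thus *the joint distribution of $R$ and $\vec b$ determines both $g_+(x)$ and $g_-(x)$.* At each jet momentum it fixes the energy spectrum of the parent taus and their polarization as a function of energy. The $R$ distribution alone allowed every $P_\tau$ from $-1$ to $+1$. This is a statement of uniqueness; I have not bounded the statistical error of the full inversion.

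**Signed Impact Parameter: Amplitude Zero & Selection Cut**

The impact parameter also sharpens the $R$ cut itself. The left-handed distribution can be written as a sum of squares,

$$\Gamma_-=y^2\Big[\sqrt{1-x}\,(x-2r)\,c+\sqrt{r(x-r)}\,(2-x)\,s\cos\phi\Big]^2+r(x-r)\,s^2\sin^2\phi . \tag{31}$$

It vanishes at

$$\phi=\pi,\qquad \frac sc=\frac{(x-2r)\sqrt{1-x}}{(2-x)\sqrt{r(x-r)}} . \tag{32}$$

The last expression is stationary near $x=0.8$. Over the whole range $0.6<x<0.95$ the zero stays within $0.92<R<0.95$, and it has $d_\parallel<0$. So the suppression survives our ignorance of $x$, and can be selected by requiring a *negative* lifetime sign.

To isolate the effect of polarization, give both helicities the same spectrum $dN/dp_\tau\propto p_\tau^{-5}$, with no other information on $x$. Then $g_\pm\propto x^4$.

By (3) the point $(K\cos\phi,\,K\sin\phi,\,x)$ lies on a sphere of radius $p=(1-r)/2$, on which $dx\,d\phi$ is the uniform measure. Put

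$$X=K\cos\phi,\qquad x=\tfrac12(1+r)+\sqrt{p^2-X^2}\,\cos\psi . \tag{33}$$

The measure becomes $dX\,d\psi$, and the cut $d_\parallel<0$ is the cap $X<-\kappa$. Both $x^4\Gamma_\pm$ are polynomials in $x$ and $X$. Their averages over $\psi$ are

$$
\begin{aligned}
\overline{x^4\Gamma_+}={}&c^2(0.21851-1.1940X^2+1.0444X^4)+s^2(0.00613+0.0445X^2-0.1407X^4)\\
&+scX(0.26993-1.0331X^2+0.3269X^4),\\[1mm]
\overline{x^4\Gamma_-}={}&c^2(0.007664+0.0684X^2-0.4556X^4)+s^2(0.041518+0.1045X^2-0.1816X^4)\\
&+scX(0.18197-0.4874X^2-0.3269X^4).
\end{aligned}\tag{34}
$$

Integrating over $-p<X<p$, with $p=0.405$, gives the signal to background ratio available from the momenta:

$$\frac SB=\frac{0.06433\,c^2+0.00316\,s^2}{0.003626\,c^2+0.01873\,s^2}<17.8 . \tag{35}$$

Any selection based on the pion momenta at this mass, including a neural network, yields an average of this ratio and obeys the same bound. Integrating (34) over the cap instead gives Table-III.

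Table-III. Effect of the cut $d_\parallel<0$ for an ideal tracker. $S/B$ is normalised to equal production rates.

| $R$ | 0.80 | 0.85 | 0.90 | 0.93 | 0.95 |
|---|---|---|---|---|---|
| Signal fraction kept | 0.11 | 0.17 | 0.24 | 0.31 | 0.37 |
| Background fraction kept | 0.12 | 0.10 | 0.076 | 0.080 | 0.13 |
| $S/B$ before the cut | 2.3 | 3.6 | 6.2 | 9.2 | 12.6 |
| $S/B$ after the cut | 2.0 | 6.1 | 20.1 | 35.6 | 35.5 |

For $R=0.90$–$0.95$ the sign raises $S/B$ by a factor of about three to four, reaching twice the bound (35). There is no gain at $R=0.8$. Since the cut keeps only a third or so of the signal, it is best used to define an additional event category. The impact parameters involved are a few tens of microns, so a finite resolution will dilute this gain, unlike the cancellation (15).

Finally let me state the limits of these results. They apply to the $\pi^\pm\pi^0$ mode, which is about half of the 1-prong hadronic decays. All the numbers are evaluations of the formulae above; I have done no simulation and claim no new mass reach.

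The cancellation is exact within (7). It receives corrections from QED radiation, isospin breaking and powers of $m_\tau/p_{\rm jet}$. An experiment must also correct for the $\pi^0$ resolution, for feed-down from other decay modes, and for any use of $\vec b$ in $\tau$ identification. Right-handed taus from $Z$ and $h$ decays, and displaced fakes, remain as backgrounds. What is removed is the need to know the rate and the spectrum of taus from $W$ decay.
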